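\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\OOO}{\mathcal O}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\D}{\boldsymbol D}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\name}[1]{\textsc{#1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Perpetuants of a binary form of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The basis of perpetuants of degree $n$ and weight $g$ found by \name{Kraft} and \name{Procesi} requires a binary form of order $g$. In Theorem~\ref{main} we give an explicit basis which requires the least possible order. In each degree we determine this order for all but finitely many weights: for $n\geq5$ it is the least even integer greater than $g-2^{n-1}+1$.

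We also count the perpetuants of a form of given order in a range of weights beyond this bound, and we show that perpetuants of degree $n$ first occur in order $2^n/n+O(3^{n/2})$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $S\subset\CC[a_0,a_1,\ldots]$ be the algebra of $U$-invariants, that is, the kernel of $\D=\sum_{i\geq1}a_{i-1}\partial/\partial a_i$. It is graded by degree and by weight, $a_i$ having weight $i$. Its subalgebra $S(N):=S\cap\CC[a_0,\ldots,a_N]$ is isomorphic to the algebra of covariants of the binary form of order $N$. Let $I\subset S$ be the ideal spanned by the elements of positive degree. The homogeneous elements of $I\setminus I^2$ are \name{Sylvester}'s \emph{perpetuants} \cite{Sy}. Those lying in $S(N)$ are the covariants of the form of order $N$ which stay indecomposable however far the order is raised.

Write $P_{n,g}$ for the part of $I/I^2$ of degree $n$ and weight $g$. Throughout the paper $n\geq3$ and
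$$g=2^{n-1}-1+w.$$
By the theorem of \name{Stroh} \cite{St}, conjectured by \name{MacMahon}, $\dim P_{n,g}$ is the number of partitions of $w$ into parts $2,\ldots,n$. We therefore assume $w=0$ or $w\geq2$. The main theorem of \name{Kraft} and \name{Procesi} \cite{KP} gives explicit elements $U_{\bk}$ which form a basis of a \emph{space of perpetuants}, i.e.\ of a complement of $I^2$ in $S_{n,g}$.

These results concern a form of unlimited order. Each $U_{\bk}$ contains the monomial $a_0^{n-1}a_g$, by \name{Waring}'s formula for the power sums, so it exists only for $N\geq g$. We ask which perpetuants a given form possesses. Let $P(N)_{n,g}\subseteq P_{n,g}$ be the image of $S(N)_{n,g}$, and put
$$\nu(n,g):=\min\{N\mid P(N)_{n,g}=P_{n,g}\}.$$
The best earlier information known to us comes from \name{Grace} \cite{Gr}. He showed that $P_{n,g}$ is spanned by the symbolic products $(12)^{r_1}(23)^{r_2}\cdots(n-1,n)^{r_{n-1}}$ with $r_i\geq2^{n-1-i}$. This gives $\nu(n,g)\leq w+3\cdot2^{n-3}$.

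Our main result, Theorem~\ref{main}, is an explicit spanning set of $P(N)_{n,g}$ for every $N$, which is a basis of a space of perpetuants as soon as $S(N)$ contains one. Most of the work consists in finding out when this happens. For $n\geq5$ and $3\leq h\leq\max(3,n/2)$ put
\begin{equation}\label{mu}
\sigma_h:=\min\Big\{\binom n1+\cdots+\binom nh,\ 2^{n-1}-1\Big\},\qquad \mu_n:=\max_h\frac{2\sigma_h}{h-2}.
\end{equation}
Thus $\mu_5,\ldots,\mu_{10}=30,62,126,184,258,385$, and $\mu_n\sim2^{n+1}/n$.

\begin{thmA}
Let $n\geq5$ and $m:=\lfloor n/2\rfloor$.
\begin{enumerate}
\item If $w\geq\mu_n$, then
$$\nu(n,g)=2\lfloor w/2\rfloor+2.$$
\item For the finitely many remaining weights,
$$\max\Big\{2\Big\lfloor\frac w2\Big\rfloor+2,\ \frac{2g}n\Big\}\leq\nu(n,g)\leq\min\Big\{\lceil\mu_n\rceil,\ \frac{2^{n-1}}m+w+3^m\Big\}.$$
\item The least order of a form having a perpetuant of degree $n$ lies between $(2^n-2)/n$ and $2^n/n+3^{\lceil n/2\rceil}$.
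\end{enumerate}
\end{thmA}

For instance, in degree $10$ and weight $1000$ the basis of \cite{KP} needs order $1000$, the products of \name{Grace} give $873$, and the exact value is $490$. For $n\to\infty$ the ratio of the two bounds in (2) is at most $2+o(1)$, and it tends to $1$ if $w=o(2^n/n)$. We do not know the exact value for all of these remaining weights.

When $P(N)_{n,g}$ is smaller than $P_{n,g}$, one wants its dimension. Theorem~\ref{series} gives it for $w$ up to about $3N/2$, by adding two correction terms to \name{Stroh}'s series.

\subsection*{Organization of the paper}
Section 1 recalls the duality of \cite{KP}, adapts it to a form of finite order and constructs our elements.

Sections 2 and 3 study the resulting division problem by two independent methods. The first is exact and treats all large weights. The second treats weights close to $2^{n-1}-1$ and extends an argument of \name{Wu} and \name{Yang} \cite{WY}.

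In Section 4 we collect the results and add the degrees $3$ and $4$.

\section{Duality for a form of finite order}

\subsection{Symmetric functions}\label{recall}
Let $\Sigma_g$ be the space of symmetric polynomials of degree $g$ in $\lambda_1,\ldots,\lambda_n$, and let $e_i$ be the elementary symmetric functions. \name{Stroh}'s potenziante gives a perfect pairing $\langle\ ,\ \rangle$ between $\Sigma_g$ and the polynomials in the $a_i$ of degree $n$ and weight $g$. For this pairing the monomial symmetric functions $m_h$, $h=(h_1\geq\cdots\geq h_n\geq0)$, are dual to the monomials $a_h:=a_{h_1}\cdots a_{h_n}$. Put
$$A:=\CC[\lambda_1,\ldots,\lambda_n]/(e_1),\qquad \bS:=A^{\Sn}=\CC[e_2,\ldots,e_n],\qquad \lambda_T:=\sum_{i\in T}\lambda_i .$$
We use the same letters for polynomials and for their classes in $A$. For $h\leq n/2$ let $p_h$ be the product of the $\lambda_T$ with $|T|=h$, where for $h=n/2$ we only take the sets containing $1$. The product
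$$q:=p_1p_2\cdots p_{\lfloor n/2\rfloor}$$
has $2^{n-1}-1$ pairwise non-proportional linear factors. We need the following facts from \cite{KP} (Section 2 of the arXiv version).
\begin{enumerate}
\item[(a)] $\langle e_1f,u\rangle=\langle f,\D u\rangle$. Hence $S_{n,g}$ is dual to $\bS_g$.
\item[(b)] $q$ belongs to $\bS$, and $I^2\cap S_{n,g}$ is the orthogonal of $q\,\bS_w$.
\end{enumerate}

\subsection{Bounding the order}
Define
$$J_N:=(\lambda_1^{N+1},\ldots,\lambda_n^{N+1})\subset A,\qquad K_{N,w}:=\{f\in\bS_w\mid qf\in J_N\}.$$

\begin{lemma}\label{dual}
The space $S(N)_{n,g}$ is the orthogonal of $J_N\cap\bS_g$, and $P(N)_{n,g}$ is dual to $\bS_w/K_{N,w}$. In particular, $N\geq\nu(n,g)$ if and only if $K_{N,w}=0$.
\end{lemma}
\begin{proof}
A polynomial involves only $a_0,\ldots,a_N$ if and only if it is orthogonal to all $m_h$ with $h_1>N$. Averaging over $\Sn$ shows that the classes of these $m_h$ span $J_N\cap\bS_g$. This is the first claim. By (b), the map $S(N)_{n,g}\to P_{n,g}$ is then the transpose of multiplication by $q$ from $\bS_w$ to $\bS_g/(J_N\cap\bS_g)$.
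\end{proof}

\subsection{The elements $W_{\bk}$}
Let $\Delta$ be the derivation of $\CC[a_0,\ldots,a_N]$ given by $\Delta a_i=(i+1)(N-i)a_{i+1}$. On the space $V$ of polynomials of degree $n$ and weight $g$ in $a_0,\ldots,a_N$, the commutator $[\D,\Delta]$ is multiplication by $p:=nN-2g$. This is the usual action of $\mathfrak{sl}_2$. Thus $S(N)_{n,g}=0$ if $p<0$, and so
\begin{equation}\label{trivial}
\nu(n,g)\geq 2g/n.
\end{equation}
For $p\geq0$ we use the classical operator (cf.\ \name{Hilbert} \cite{Hi})
$$\Pi:=\sum_{j\geq0}\frac{(-1)^j\,(p+1)!}{j!\,(p+j+1)!}\,\Delta^j\D^j .$$
It maps $V$ into $S(N)_{n,g}$, because $\D\Delta^j\D^j=\Delta^j\D^{j+1}+j(p+j+1)\Delta^{j-1}\D^j$ on $V$. Define a linear map $F$ by
$$F(\lambda_1^{r_1}\cdots\lambda_n^{r_n}):=\prod_{i=1}^n\Delta^{r_i}a_0=\prod_{i=1}^n\frac{r_i!\,N!}{(N-r_i)!}\,a_{r_i},$$
the product being zero if some $r_i>N$. For $f\in\bS_w$, lift $qf$ to $\Sigma_g$ and set $W(f):=\Pi F(qf)$. If $p<0$, set $W(f):=0$. Finally,
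\begin{equation}\label{Wk}
W_{\bk}:=W(e_2^{k_2}\cdots e_n^{k_n})\in S(N)_{n,g},\qquad 2k_2+3k_3+\cdots+nk_n=w.
\end{equation}

\begin{proposition}\label{span}
The element $W(f)$ does not depend on the lift. The map $W$ has kernel $K_{N,w}$, and its image is a complement of $I^2\cap S(N)_{n,g}$ in $S(N)_{n,g}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{dual} we may assume $p\geq0$. The map $F$ sends $m_h$ to a positive multiple of $a_h$ if $h_1\leq N$, and to zero otherwise. Hence $(F(\varphi),u):=\langle\varphi,u\rangle$ is a well defined symmetric bilinear form on $V$, positive definite on real polynomials. It is nondegenerate on $S(N)_{n,g}$ and on $I^2\cap S(N)_{n,g}$, since both are defined over $\mathbb R$.

We have $\Delta F(\varphi)=F(e_1\varphi)$, so by (a) the image of $\Delta$ is orthogonal to $S(N)_{n,g}$. As $\Pi v-v$ lies in this image,
$$(W(f),u)=\langle qf,u\rangle\quad\text{for all }u\in S(N)_{n,g}.$$
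This formula determines $W(f)$. By Lemma~\ref{dual} it shows that $W(f)=0$ exactly when $qf\in J_N$. By (b) it shows that the orthogonal of the image of $W$ in $S(N)_{n,g}$ is $I^2\cap S(N)_{n,g}$.
\end{proof}

\begin{example}
For $n=N=3$ and $w=0$ we have $q=\lambda_1\lambda_2\lambda_3$, and
$$W(1)=27\,\Pi(a_1^3)=\tfrac{216}{35}\,(a_1^3-3a_0a_1a_2+3a_0^2a_3)$$
is the source of the cubic covariant of the binary cubic.
\end{example}

\section{Division by $q$}
In this section $N\geq1$ and, except in Lemma~\ref{strings}, $n\geq5$.

\subsection{The obvious solutions}
Consider the polynomials of degree $N-1$
$$\phi_{ij}:=\frac{\lambda_i^N-(-\lambda_j)^N}{\lambda_i+\lambda_j},\qquad \phi_{ji}=(-1)^{N-1}\phi_{ij}.$$
Since $\lambda_i\lambda_j(\lambda_i+\lambda_j)$ divides $q$, both $q\lambda_i^N$ and $q\phi_{ij}$ belong to $J_N$.

\begin{lemma}\label{lower}
If $w\geq2\lfloor N/2\rfloor$, then $K_{N,w}\neq0$.
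\end{lemma}
\begin{proof}
If $w\geq N$, take $\sum_i\lambda_i^w$. Since $w\geq2$, it does not vanish at $(2,-1,-1,0,\ldots,0)$. Otherwise $N$ is odd and $w=N-1$. Then $\sum_{i<j}\phi_{ij}$ is symmetric, and it is positive at every real point other than the origin.
\end{proof}

We will see that in a large range $qf\in J_N$ has no solutions except those generated by the $\lambda_i^N$ and the $\phi_{ij}$.

\subsection{Strings}
We use a well-known application of $\mathfrak{sl}_2$, see \cite{Sta,Wa}. The algebra $\CC[x_1,\ldots,x_h]/(x_1^{N+1},\ldots,x_h^{N+1})$ is the $h$-th tensor power of the simple $\mathfrak{sl}_2$-module of dimension $N+1$, with a root vector acting as multiplication by $x=x_1+\cdots+x_h$. It is therefore a direct sum of graded cyclic $\CC[x]$-modules, which we call \emph{strings}, each running from a degree $u$ to the degree $hN-u$. In particular, every string ends in degree at least $hN/2$.

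\begin{lemma}\label{strings}
\begin{enumerate}
\item If $1\leq|T|=h\leq n/2$, then multiplication by $\lambda_T$ is injective on the components of $A/J_N$ of degree less than $hN/2$.
\item Let $3\leq h\leq l$. In $\CC[x_1,\ldots,x_l]/(x_1+\cdots+x_h)$, a homogeneous relation $\sum_iu_ix_i^{N+1}=0$ of total degree at most $3N/2$ has all $u_i=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $T'$ be the complement of $T$. The algebra $\CC[\lambda_1,\ldots,\lambda_n]/(\lambda_i^{N+1})$ is a direct sum of tensor products of a string for $\lambda_T$, say from $u$ to $u'$, and a string for $\lambda_{T'}$, say from $v$ to $v'$. Modulo $\lambda_T+\lambda_{T'}$ such a product becomes a single string for $\lambda_T$. It ends in degree
$$u+v+\min(u'-u,v'-v)\geq\min(u',v')\geq hN/2 .$$

(2) Lift the relation to $\sum u_ix_i^{N+1}=(x_1+\cdots+x_h)v$ in the polynomial ring. Modulo the powers $x_i^{N+1}$, multiplication by $x_1+\cdots+x_h$ is injective in degrees less than $3N/2$. Hence $v=\sum v_ix_i^{N+1}$, and
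$$\sum_i\big(u_i-(x_1+\cdots+x_h)v_i\big)x_i^{N+1}=0 .$$
In the polynomial ring these powers have no nonzero relation of degree less than $2N+2$, and the claim follows.
\end{proof}

\subsection{All solutions}
With the notation \eqref{mu}, consider the condition
\begin{equation}\label{range}
w+\sigma_h\leq hN/2\qquad\text{for }3\leq h\leq\max(3,n/2).
\end{equation}
It holds if $N\geq\mu_n$ and $w\leq N$. For fixed $n$ and large $N$ it reduces to $w\leq3N/2-\sigma_3$.

\begin{proposition}\label{colon}
Assume \eqref{range}. An element $f\in A_w$ satisfies $qf\in J_N$ if and only if
\begin{equation}\label{form}
f=\sum_ib_i\lambda_i^N+\sum_{i<j}r_{ij}\phi_{ij},\qquad b_i\in A_{w-N},\quad r_{ij}\in A_{w-N+1}.
\end{equation}
The class of $r_{ij}$ modulo $\lambda_i+\lambda_j$ is determined by $f$. Moreover, $\sum b_i\lambda_i^N=0$ with $b_i\in A_{w-N}$ implies that all $b_i=0$.
\end{proposition}
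\begin{proof}
We already know that \eqref{form} is sufficient. Suppose $qf\in J_N$. Remove the factors $\lambda_T$ of $q$ with $|T|\geq3$ one at a time, starting with the largest sets. When a set of size $h$ is removed, the remaining product has degree less than $w+\sigma_h\leq hN/2$. By Lemma~\ref{strings}(1) it still lies in $J_N$. We end with an identity
\begin{equation}\label{rel}
p_1p_2f=\sum_lu_l\lambda_l^{N+1}
\end{equation}
of degree at most $w+\sigma_3\leq3N/2$.

Restrict \eqref{rel} to the hyperplane $\lambda_i=0$. Lemma~\ref{strings}(2) shows that $\lambda_i$ divides $u_l$ for $l\neq i$. Next restrict it to the hyperplane $H_{ij}$ given by $\lambda_i+\lambda_j=0$, whose coordinate ring is
\begin{equation}\label{Hij}
\OOO(H_{ij})=\CC[\lambda_i]\otimes\CC[\lambda_l\mid l\neq i,j]\big/\Big(\sum_{l\neq i,j}\lambda_l\Big).
\end{equation}
The terms with indices $i$ and $j$ combine into one. Since $n-2\geq3$, the same lemma shows that $\lambda_i+\lambda_j$ divides $u_l$ for $l\neq i,j$. Therefore
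$$f=\sum_iy_i\lambda_i^N,\qquad y_i:=\frac{\lambda_iu_i}{p_1p_2},$$
and the denominator of $y_i$ divides $\prod_{j\neq i}(\lambda_i+\lambda_j)$.

Let $r_{ij}$ be the restriction of $(\lambda_i+\lambda_j)y_i$ to $H_{ij}$. As $f$ has no pole, $r_{ji}=(-1)^{N-1}r_{ij}$. The denominator of $r_{ij}$ divides $\prod_{l\neq i,j}(\lambda_l+\lambda_i)$, and that of $r_{ji}$ divides $\prod_{l\neq i,j}(\lambda_l-\lambda_i)$. A common factor of these products would give $\lambda_l+\lambda_{l'}=0$ in the ring \eqref{Hij} for some $l,l'\notin\{i,j\}$. This is impossible because $n-2\geq3$. Hence $r_{ij}$ is a polynomial. Lift it to $A$, keeping the relation $r_{ji}=(-1)^{N-1}r_{ij}$. Then
\begin{equation}\label{partial}
y_i=b_i+\sum_{j\neq i}\frac{r_{ij}}{\lambda_i+\lambda_j}
\end{equation}
where $b_i$ has no poles. This is \eqref{form}.

Finally, suppose that an expression \eqref{form} is zero, and define $y_i$ by \eqref{partial}. The polynomials $p_1p_2y_i/\lambda_i$ give a relation of degree at most $3N/2$ among the $\lambda_i^{N+1}$ in $A$. By Lemma~\ref{strings}(2) all $y_i$ vanish, which gives both uniqueness statements.
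\end{proof}

\subsection{The generating function}

\begin{theorem}\label{series}
Let $n\geq5$ and assume \eqref{range}. Then $\dim P(N)_{n,g}$ is the coefficient of $x^w$ in
$$\frac1{\prod_{i=2}^n(1-x^i)}\;-\;\frac{x^N}{\prod_{i=1}^{n-1}(1-x^i)}\;-\;\frac{x^{2\lfloor N/2\rfloor}}{(1-x^2)\prod_{i=2}^{n-2}(1-x^i)} .$$
\end{theorem}
\begin{proof}
The first term counts $\bS_w$. By Lemma~\ref{dual} we must show that the other two count $K_{N,w}$. Proposition~\ref{colon} gives an exact sequence of $\Sn$-modules
$$0\to\bigoplus_iA_{w-N}\,\lambda_i^N\to\{f\in A_w\mid qf\in J_N\}\to\bigoplus_{i<j}\OOO(H_{ij})_{w-N+1}\,\phi_{ij}\to0 ,$$
and $K_{N,w}$ is the space of invariants of the middle term. The outer terms are induced from the stabilizers of $1$ and of $\{1,2\}$.

The invariants of $A=\CC[\lambda_2,\ldots,\lambda_n]$ under the stabilizer of $1$ form a polynomial ring with generators of degrees $1,\ldots,n-1$. This gives the second term.

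By \eqref{Hij}, the invariants of $\OOO(H_{12})$ under the permutations of $3,\ldots,n$ form a polynomial ring in $\lambda_1$ and in generators of degrees $2,\ldots,n-2$. The transposition $(1\,2)$ fixes the latter and multiplies $\lambda_1^a\phi_{12}$ by $(-1)^{a+N-1}$. So the degree of an invariant $\lambda_1^a\phi_{12}$ is any even number which is at least $N-1$. This gives the third term.
\end{proof}

\section{The lowest weights}
Condition \eqref{range} forces $N$ to be about twice the lower bound \eqref{trivial} at least. To approach that bound we pass to a subspace on which the factors of $q$ coincide in large groups.

\subsection{Polynomials with repeated factors}
The following recent result deals with products of linear forms.

\begin{theorem}[{\name{Wu} and \name{Yang} \cite[Theorem 1.7]{WY}}]\label{WYthm}
Let $L_1,\ldots,L_r$ be complex linear forms in variables $t_j$, let $d_i\geq1$ and $c_j\geq0$ be integers. Suppose that for every $M\subseteq\{1,\ldots,r\}$ the sum of the $c_j$, over the variables occurring in some $L_i$ with $i\in M$, is at least $\sum_{i\in M}(d_i+1)$. Then some monomial of $\prod L_i^{d_i}$ divides $t^c=\prod t_j^{c_j}$.
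\end{theorem}

The factor $f$ in $qf$ is not a product of linear forms, so we need a statement which allows arbitrary factors. The plan of its proof, to show that the invariant volume form of a torus is cohomologous to a multiple of $P/t^c$, is taken from \cite{WY}. That paper also reports an independent proof of Theorem~\ref{WYthm} by \name{Davis}, using sheaf cohomology. What we add is the complex $\mathcal C$ below, which takes the place of the theory of hyperplane arrangements.

\begin{proposition}\label{newton}
Let $m\geq2$, and let $P,E\in\CC[t_1,\ldots,t_m]$ be nonzero homogeneous polynomials such that every irreducible factor of $P$ divides $E$. If $c\in\NN^m$ lies in the Newton polytope of $PE^{m-1}$, then some monomial of $P$ divides $t^c$.
\end{proposition}
\begin{proof}
Put $r:=m-1$, and let $\TT\subset\PP^r$ be the torus $t_1\cdots t_m\neq0$. Then $G:=PE^r/t^c$ is a regular function on $\TT$, with the same zeros there as $E$, and its Newton polytope contains $0$. Let $\Lambda^p$ be the space of invariant $p$-forms on $\TT$, and let $\omega$ span $\Lambda^r$.

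Let $Y\subset\PP^r$ be the reduced hypersurface $t_1\cdots t_mE=0$, and let $\pi\colon X\to\PP^r$ be the functorial log resolution of $(\PP^r,Y)$. Thus $\Gamma=\sum\Gamma_i:=\pi^{-1}(Y)$ has simple normal crossings, and every local vector field on $\PP^r$ tangent to $Y$ lifts to a vector field on $X$ tangent to $\Gamma$, see \cite[\S4]{GKK}. We compare three complexes of sheaves of rational forms on $X$. The first two are
$$\mathcal K:=G\cdot\Omega_X^\bullet(\log\Gamma)\ \subseteq\ \mathcal K':=\Omega_X^\bullet(\log\Gamma)(-Z),\qquad Z:=\sum_i\min(1,\ord_{\Gamma_i}G)\,\Gamma_i .$$

\emph{First step: the inclusion $\mathcal K\subseteq\mathcal K'$ is a quasi-isomorphism.} This is standard, cf.\ \cite[\S2]{EV}. One passes from $\mathcal K'$ to $\mathcal K$ by repeatedly raising the order of vanishing along some $\Gamma_i$ from a value $z\geq1$ to $z+1$. Choose local coordinates adapted to $\Gamma$, with $\Gamma_i=\{x=0\}$, and let $\iota$ be contraction with $x\,\partial/\partial x$. On the corresponding quotient complex $d\iota+\iota d$ is multiplication by $z$. So this quotient is acyclic.

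\emph{Second step: $\omega$ is a global section of $\mathcal K'$.} Since $\omega$ is logarithmic, we must show that $v(G)\leq0$ for $v=\ord_{\Gamma_i}$ whenever $\omega$ has a pole along $\Gamma_i$. Choose a basis $\chi_1,\ldots,\chi_r$ of the characters of $\TT$ with $v(\chi_j)=0$ for $j\geq2$. Up to a nonzero constant, the residue of $\omega$ along $\Gamma_i$ is $v(\chi_1)\,d\log\chi_2\wedge\cdots\wedge d\log\chi_r$. If it is nonzero, then $v(\chi_1)\neq0$ and $\chi_2,\ldots,\chi_r$ are algebraically independent on $\Gamma_i$. Consequently $v(G)$ is the minimum of $v$ on the monomials of $G$. This is at most $0$, because the Newton polytope contains $0$.

\emph{Third step: an enlargement of $\mathcal K$.} Let $\delta$ denote a local equation of the divisor of $E$, and let $\mathcal L:=\delta^{-1}\OOO_X\simeq\pi^*\OOO(\deg E)$. If $\theta$ is an invariant vector field on $\TT$, then $\delta\theta$ is tangent to $Y$ and so lifts to a field tangent to $\Gamma$. Dually,
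$$\Omega^1_X(\log\Gamma)\subseteq\mathcal L\otimes\Lambda^1 .$$
The forms $d\log G$ and $d\log\delta$ are logarithmic. It follows that the sheaves
$$\mathcal C^p:=G\cdot\mathcal L^p\otimes\Lambda^p,\qquad 0\leq p\leq r,$$
form a complex containing $\mathcal K$. As $R\pi_*\OOO_X=\OOO_{\PP^r}$, they have no higher cohomology. Thus every class in the hypercohomology group $\mathbb H^r(X,\mathcal C)$ is represented by a global section of $\mathcal C^r$. Such a section has the form $GHE^{-r}\omega=PHt^{-c}\omega$ with $H$ a polynomial.

\emph{Conclusion.} By the first two steps, the class of $\omega$ in $\mathbb H^r(X,\mathcal K')$ comes from a class in $\mathbb H^r(X,\mathcal K)$. Let $PHt^{-c}\omega$ represent the image of the latter in $\mathbb H^r(X,\mathcal C)$. On $X^\circ:=\pi^{-1}(\TT)$ both $\mathcal K'$ and $\mathcal C$ consist of regular forms, because there $Z=\Gamma$ and $G/\delta^r$ is regular. Hence $\omega$ and $PHt^{-c}\omega$ have the same class in $H^r(X^\circ,\CC)$.

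The map $X^\circ\to\TT$ is proper of degree one, so pull-back is injective on cohomology. The two forms therefore have the same integral over the compact torus in $\TT$. This says that $t^c$ has coefficient $1$ in $PH$, and the claim follows.
\end{proof}

\subsection{Pairing the variables}

\begin{proposition}\label{pairs}
For $n\geq5$ and $m=\lfloor n/2\rfloor$ we have $\nu(n,g)\leq2^{n-1}/m+w+3^m$.
\end{proposition}
\begin{proof}
By Lemma~\ref{dual} it suffices to show that $N+1$ is at most this bound whenever there is a nonzero $f\in K_{N,w}$. Write
$$\lambda_{2j-1}=s_j+t_j,\qquad\lambda_{2j}=s_j-t_j\qquad(1\leq j\leq m).$$
If $n$ is even then $\sum s_j=0$, and if $n$ is odd then $\lambda_n=-2\sum s_j$. In both cases $A=\CC[s]\otimes\CC[t_1,\ldots,t_m]$, where $\CC[s]$ is the subalgebra generated by the $s_j$. If an element of $J_N$ has a nonzero component in $\CC[s]_\beta\,t^b$, then
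\begin{equation}\label{load}
N+1\leq\beta+\max_jb_j,
\end{equation}
since each $\lambda_i$ involves at most one $t_j$.

Take the components of $q$ and $f$ of lowest degree in $s$, say of degrees $\beta_1$ and $\beta_2$. Their product is the corresponding component of $qf$. Specializing $s$ to a general point, we obtain nonzero homogeneous polynomials $Q(t)$ and $f_0(t)$, with $\deg Q<2^{n-1}$ and $\deg f_0=w-\beta_2$. The number $\beta_1$ counts the factors $\lambda_T$ for which $T$ separates no pair $\{2j-1,2j\}$, so $\beta_1\leq2^m-1$. Up to a constant, $Q$ is a product of linear forms with coefficients $0,\pm1$. Let $E_0$ be the product of all the $(3^m-1)/2$ such forms, taken up to sign.

Permuting the pairs preserves $q$, $f$ and the degree in $s$. Hence the Newton polytopes of $Q$ and $f_0$ are stable under permutations of the $t_j$, and so is that of $E_0$. Put
$$P:=(t_1+\cdots+t_m)^a\,Qf_0,\qquad E:=f_0E_0,$$
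where $0\leq a<m$ is chosen so that $\deg PE^{m-1}=mc_0$ for an integer $c_0$. The Newton polytope of $PE^{m-1}$ is a sum of symmetric polytopes, so it contains $(c_0,\ldots,c_0)$. By Proposition~\ref{newton}, $P$ has a monomial with all exponents at most $c_0$, and then so has $Qf_0$. Now
$$c_0\leq\frac{2^{n-1}}m+(w-\beta_2)+\frac{3^m-1}2+1 ,$$
and \eqref{load}, applied to $qf$, gives
$$N+1\leq\beta_1+\beta_2+c_0\leq\frac{2^{n-1}}m+w+2^m+\frac{3^m-1}2\leq\frac{2^{n-1}}m+w+3^m .\qedhere$$
\end{proof}

\subsection{The first perpetuant of degree $n$}
For odd $n$ the last proof leaves one variable unused. When $w=0$ this can be avoided.

\begin{proposition}\label{first}
For $n\geq5$ we have $\nu(n,2^{n-1}-1)\leq2^n/n+3^{\lceil n/2\rceil}$.
\end{proposition}
\begin{proof}
For even $n$ this is Proposition~\ref{pairs}, and for $n=5$ it follows from $\nu(n,g)\leq g$. Let $n=2m+1\geq7$ and suppose $q\in J_N$. Consider a graph on $\{1,\ldots,n\}$ whose components are $m-1$ single edges and one triangle. Put $\epsilon_j=1$ for a single edge $j$ and $\epsilon_j=1/2$ for an edge of the triangle, so that $\sum\epsilon_j=n/2$. Orient the edges and substitute
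$$\lambda_i=s_i+\sum_{j\text{ leaving }i}t_j-\sum_{j\text{ entering }i}t_j ,$$
where $(s_i)$ runs over the vectors with sum zero which are constant on the components. The part of $q$ of lowest degree in $s$ is the product of a polynomial in $s$ of degree $2^{m-1}-1$ and a product $Q(t)$ of linear forms. The form coming from $\lambda_T$ involves exactly the edges joining $T$ to its complement. Up to sign there are $r:=(7\cdot3^{m-1}-1)/2$ distinct forms.

Let $B$ be a nonempty set of edges, and put $x:=\sum_{j\notin B}\epsilon_j$, so that $0\leq x\leq(n-1)/2$. After deleting the edges of $B$ the graph has at most $n-x$ components. Hence the number of factors of $Q$ involving only edges of $B$, counted with multiplicity, is at most
$$2^{n-1-x}\leq2^{n-1}\Big(1-\frac{2x}n\Big)=\frac{2^n}n\sum_{j\in B}\epsilon_j .$$
The inequality holds at both ends of the interval because $n\leq2^{(n-1)/2}$, and in between by convexity. So Theorem~\ref{WYthm} applies with $c_j:=\lceil\epsilon_j2^n/n\rceil+r$, and some monomial of $Q$ divides $t^c$. Each $\lambda_i$ involves only the edges at $i$, which are one single edge or two edges of the triangle. As in \eqref{load} we conclude that
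$$N+1\leq(2^{m-1}-1)+2^n/n+2r+2\leq2^n/n+3^{m+1}.\qedhere$$
\end{proof}

\section{A basis of least order}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $n\geq3$ and $g=2^{n-1}-1+w$. For every $N$, the elements
$$W_{\bk}=W(e_2^{k_2}\cdots e_n^{k_n}),\qquad 2k_2+\cdots+nk_n=w,$$
of Formula~\eqref{Wk} span a complement of $I^2\cap S(N)_{n,g}$ in $S(N)_{n,g}$. They form a basis of a space of perpetuants of degree $n$ and weight $g$ whenever $S(N)$ contains such a space.

For $n\geq5$ and $N\geq\mu_n$ this is the case if and only if
$$g\leq2\lfloor N/2\rfloor+2^{n-1}-2 .$$
For $n\geq5$ it is also the case if $N\geq2^{n-1}/m+w+3^m$, where $m=\lfloor n/2\rfloor$.
\end{theorem}
\begin{proof}
The first two assertions follow from Proposition~\ref{span} and Lemma~\ref{dual}. The displayed inequality means $w<2\lfloor N/2\rfloor$. It is necessary by Lemma~\ref{lower}. If it holds and $N\geq\mu_n$, then \eqref{range} holds, and Theorem~\ref{series} gives $\dim P(N)_{n,g}=\dim P_{n,g}$. The last assertion is Proposition~\ref{pairs}.
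\end{proof}

\begin{proof}[Proof of Theorem A]
The inequality $w<2\lfloor N/2\rfloor$ is equivalent to $N\geq2\lfloor w/2\rfloor+2$. So Lemma~\ref{lower} and \eqref{trivial} give the lower bound of (2) for all $w$, and Theorem~\ref{main} gives (1).

For the upper bound in (2), in view of Proposition~\ref{pairs}, it remains to prove $\nu(n,g)\leq M:=\lceil\mu_n\rceil$ for $w<\mu_n$. Theorem~\ref{main} gives this whenever $2\lfloor w/2\rfloor+2\leq M$. The only other possibility is that $M$ is odd and $w=M-1$. For this single value Theorem~\ref{main} gives the exact answer $\nu(n,g)=w+2$, so it is to be counted with the weights in (1) and excluded from the remaining weights in (2). In all cases
$$\nu(n,g)\leq\max\{2\lfloor w/2\rfloor+2,\ \lceil\mu_n\rceil\}.$$

By Lemma~\ref{dual}, $S(N)$ contains a perpetuant of degree $n$ if and only if $q\bS\not\subseteq J_N$. This means $q\notin J_N$, that is, $N\geq\nu(n,2^{n-1}-1)$. Hence (3) follows from \eqref{trivial} and Proposition~\ref{first}.
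\end{proof}

The estimate $\mu_n\sim2^{n+1}/n$ is seen as follows. The term $h=\lfloor n/2\rfloor$ in \eqref{mu} has this size. The terms with $h>n/2-n^{2/3}$ are at most $2^n/(h-2)=(1+o(1))2^{n+1}/n$. For the others, $\sigma_h\leq2^n\exp(-2n^{1/3})$ by \name{Hoeffding}'s inequality.

\begin{corollary}
Let $n(N)$ be the largest integer $n$ with $2^n-2\leq nN$. For large $N$, the highest degree of a perpetuant of the form of order $N$ is $n(N)$ or $n(N)-1$. It is $n(N)$ for all but $O(x^{0.8})$ of the orders $N\leq x$.
\end{corollary}
\begin{proof}
We use Theorem A(3). For large $n$ its upper bound for $n-1$ is smaller than its lower bound for $n$, which gives the first claim. An exceptional order lies between the two bounds for $n=n(N)$. Up to $x$ there are $O(3^{n(x)/2})$ such orders. Finally, $2^{n(x)}=O(x\log x)$ and $\log3/\log4<0.8$.
\end{proof}

\begin{remark}
It is natural to ask whether $\nu(n,g)=\max\{2\lfloor w/2\rfloor+2,\lceil2g/n\rceil\}$ for all weights once $n$ is large. We have not proved this for $w<\mu_n$. For a given large $N$ the question concerns only the degrees $n(N)$ and $n(N)-1$, since $N\geq\mu_n$ for $5\leq n\leq n(N)-2$.
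\end{remark}

\subsection{Degrees three and four}
In these degrees a set with two elements has a complement with at most two elements, and the answer changes for even $w$.

\begin{proposition}
Let $n=3$, or let $n=4$ and $w\geq10$. Then $\nu(n,g)=w+n$ if $w$ is even, and $\nu(n,g)=w+1$ if $w$ is odd.
\end{proposition}
\begin{proof}
Put $\psi_j:=\sum_i\lambda_i^j$. The invariants in $A$ of the stabilizer of $1$ form the ring $\bS[\lambda_1]$. By averaging, $J_N\cap\bS$ is therefore generated by the $\psi_j$ with $j>N$.

For $n=3$ we have $q=e_3$. For $n=4$ we have $q=e_3e_4$, so $e_3f\in J_{N-1}$ implies $qf\in J_N$. The converse holds if $g\leq3N/2$, by restriction to the hyperplanes $\lambda_i=0$ as in the proof of Proposition~\ref{colon}. For $w\geq10$ this inequality holds when $N$ is the asserted value of $\nu$. So in both degrees we have to solve $e_3f\in J_{N+3-n}$ with $f\in\bS_w$.

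Let $w$ be even. Since $e_3$ is the only generator of $\bS$ of odd degree, it divides $\psi_{w+3}$. The quotient is a nonzero solution for $N<w+n$. For $N=w+n$ the ideal has no nonzero element of degree $w+3$.

Let $w$ be odd. Then $\psi_w$ is a nonzero element of $K_{N,w}$ for $N\leq w$. For $N=w+1$ a solution satisfies $e_3f=\alpha\psi_{w+3}+\beta e_2\psi_{w+1}$ with constants $\alpha,\beta$, where $\beta=0$ if $n=3$. Evaluating at $(x,-x,0)$, respectively at $(x,-x,y,-y)$, gives $\alpha=\beta=0$.
\end{proof}

\end{document}
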